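\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TMain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption*}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\CAT}{\textup{CAT}}
\newcommand{\LocGeod}{\textup{LocGeod}}
\newcommand{\Br}{\textup{Broken}_{\textup{bc}}(\Y,\Sigma)}
\newcommand{\gcn}{\textup{gcn}}
\newcommand{\freq}{\textup{\texttt{freq}}}
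\newcommand{\inj}{\textup{inj}^\perp(\Sigma)}
\newcommand{\htop}{h_{\textup{top}}}
\newcommand{\cM}{\mathcal{M}_1}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title[The entropy formula for branched coverings]{A short proof of the entropy
formula for Gromov-Thurston manifolds and branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavallucci and Incerti-Medici expressed the entropy of the geodesic flow of a
compact, locally $\CAT(\kappa)$ branched covering as a pressure on a space of
broken geodesics in the base. We give a short proof of their formula, for every
$\kappa$ and every covering of finite degree. The lifts of a broken geodesic
carry a uniform probability measure, and the formula reduces to the fact that
the uniform distribution on a finite set has the largest entropy. The
relativized variational principle is not needed. For $\kappa\le0$ we recover the
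asymptotic of the entropy for large degree, without any finiteness hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Gromov-Thurston manifold \cite{GT} is a cyclic cover of a closed hyperbolic
manifold, branched along a totally geodesic submanifold of codimension two. The
pulled-back metric is singular but locally $\CAT(-1)$, and one may ask for the
entropy of its geodesic flow. The main theorem of Cavallucci and Incerti-Medici
\cite[Theorem 1.3]{CI} answers this question for a much larger class of
branched coverings. This note gives a short proof of that theorem in its
original generality.

\begin{assumption*}
The space $(\Y,\sfd_\Y)$ is compact, geodesic and locally $\CAT(\kappa)$, and
$\Sigma$ is a closed, locally convex subset. The map $\pi\colon\X\to\Y$ is a
homeomorphism over $\Sigma$, and over $\Y\setminus\Sigma$ it is a covering whose
fibers have at least $2$ and at most $K<\infty$ points. We identify
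$\pi^{-1}(\Sigma)$ with $\Sigma$ and give $\X$ the pulled-back length metric
$\sfd$, recalled in Section~\ref{sec:metric}.
\end{assumption*}

We call $(\X,\Y,\Sigma,\pi)$ a \emph{compact, locally $\CAT(\kappa)$ branched
covering}. It has \emph{pure degree $k$} if all fibers over $\Y\setminus\Sigma$
have $k$ points. An example is the \emph{$k$-wedge}, made of $k$ copies of $\Y$
glued along $\Sigma$.

Let $\LocGeod(\X)$ be the set of unit speed local geodesics $\R\to\X$, and put
$\Pi(\gamma)=\pi\circ\gamma$ for $\gamma\in\LocGeod(\X)$. Spaces of curves carry
the compact-open topology and the flow $\Phi_t\gamma=\gamma(\cdot+t)$. To
describe the image of $\Pi$ we use the distance through $\Sigma$,
\[
\delta(y,y'):=\min_{z\in\Sigma}\big(\sfd_\Y(y,z)+\sfd_\Y(z,y')\big).
\]
Let $\Br$ be the set of $1$-Lipschitz curves $\eta\colon\R\to\Y$ such that, for
every $t$ and all sufficiently small $s>0$,
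\begin{equation}\label{eq:broken}
\begin{aligned}
\sfd_\Y(\eta(t-s),\eta(t+s))&=2s &&\text{if }\eta(t)\notin\Sigma,\\
\delta(\eta(t-s),\eta(t+s))&=2s &&\text{if }\eta(t)\in\Sigma.
\end{aligned}
\end{equation}
A time $t$ is a \emph{corner} of $\eta$ if $\eta$ is not a geodesic on any
neighborhood of $t$. Corners are the non-extremal intersections of \cite{CI}.
We write $k(\eta,t)$ for the value of $\#\pi^{-1}(\eta(t+s))$ at small $s>0$.
If $\eta=\Pi(\gamma)$ and $t\in\partial\eta^{-1}(\Sigma)$, the \emph{geodesic
continuation number} $\gcn(\eta,t)$ is the number of lifts of $\eta|_{[t,t+s]}$,
for small $s>0$, that prolong $\gamma|_{(-\infty,t]}$ to a local geodesic. The
first statement shows that these notions make sense. It contains
\cite[Theorems 1.1 and 1.2]{CI}.

\begin{theorem}\label{thm:broken}
The image of $\Pi$ is $\Br$. For every $\eta\in\Br$ the set
$\partial\eta^{-1}(\Sigma)$ is locally finite, and at each of its points
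\[
\gcn(\eta,t)=
\begin{cases}
k(\eta,t)-1&\text{if $t$ is a corner},\\
k(\eta,t)&\text{otherwise}.
\end{cases}
\]
\end{theorem}

Let $\freq^\X_m(\eta)$ be the number of $t\in(-1,0]\cap\partial\eta^{-1}(\Sigma)$
with $\gcn(\eta,t)=m$. If we set $\gcn(\eta,t)=1$ for
$t\notin\partial\eta^{-1}(\Sigma)$, the potential of \cite{CI} reads
\[
f(\eta):=\sum_{m\ge1}\log(m)\,\freq^\X_m(\eta)=\sum_{-1<t\le0}\log\gcn(\eta,t).
\]
Its pressure $\mathscr P(\Br,\Phi_1,f)$ is the supremum of $h_\mu+\int f\dd\mu$
over the $\Phi_1$-invariant Borel probability measures $\mu$ on $\Br$. Here is
the main theorem.

\begin{theorem}[{\cite[Theorem 1.3]{CI}}]\label{thm:main}
For every compact, locally $\CAT(\kappa)$ branched covering, the function $f$ is
bounded and Borel, and
\[
\htop(\LocGeod(\X),\Phi_1)=\mathscr P(\Br,\Phi_1,f).
\]
\end{theorem}

The proof has two steps. First, a geodesic lift of $\eta$ amounts to a choice of
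sheet for each excursion of $\eta$ out of $\Sigma$, and at a corner the previous
choice rules out exactly one sheet. Second, since the number of options never
depends on earlier choices, there is a random lift of $\eta$ that is uniformly
distributed on every bounded time interval. It maximizes entropy on all these
intervals at once, and it adds exactly $\int f\dd\mu$ to the entropy of an
invariant measure $\mu$.

In pure degree $k$, Theorem~\ref{thm:broken} shows that $f$ depends only on
$(\Y,\Sigma,k)$. Hence so does the entropy, which is \cite[Theorem 1.4]{CI}. We
denote it by $\htop(\Y,\Sigma,k)$. To describe its growth in $k$, let
$\Sigma^\circlearrowleft$ be the set of non-constant local geodesic segments of
$\Y$ that meet $\Sigma$ exactly at their two endpoints, and let $\inj$ be the
infimum of their lengths. Let $\freq(\eta)$ be the number of components of
$\eta^{-1}(\Y\setminus\Sigma)$ with left endpoint in $(-1,0]$, and let $\beta$
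be the supremum of $\int\freq\dd\mu$ over the invariant probability measures on
$\Br$.

\begin{theorem}\label{thm:asymptotic}
Suppose that $\Sigma^\circlearrowleft\ne\emptyset$. Then $\beta\le1/\inj$ and,
for all $k\ge2$,
\[
\beta\log(k-1)\le\htop(\Y,\Sigma,k)\le\beta\log k+\htop(\Br,\Phi_1).
\]
If $\kappa\le0$, then $\beta=1/\inj$ and $\htop(\Br,\Phi_1)<\infty$, so that
\[
\htop(\Y,\Sigma,k)=\frac{\log k}{\inj}+O(1)\qquad\text{as }k\to\infty.
\]
\end{theorem}

For $\kappa\le0$, and so for Gromov-Thurston manifolds, this gives the two-sided
bound and the limit of \cite[Theorem 1.5]{CI}, and it removes the finiteness
hypothesis made there. That theorem also asserts the lower bound and the limit
with constant $1/\inj$ when $\kappa>0$, and an explicit bound on
$\htop(\Br,\Phi_1)$ when $\kappa=-1$. These further assertions fail as stated,
see Examples~\ref{ex:lune} and~\ref{ex:star}. We do not address
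\cite[Corollary 1.6 and Theorem 1.7]{CI}.

\subsection{Comparison with the literature}

Ledrappier and Lim \cite{LL} obtained a pressure formula of this kind for
regular buildings. As reported in \cite{CI}, a lower bound of order $\log k$ for
Gromov-Thurston manifolds is due to Stocker \cite{Sto}. The space of broken
geodesics, the potential, the count of lifts by continuation numbers and the
deduction of the asymptotic from a back-and-forth orbit all come from
\cite{CI}. No result of that paper is used in our proofs.

Both \cite{LL} and \cite{CI} rely on the relativized variational principle of
Ledrappier and Walters \cite{LW}. To apply it, \cite{CI} computes the
topological entropy of each fiber of $\Pi$ with spanning and separated sets,
which calls for a uniform separation between distinct lifts, and then uses
Birkhoff's theorem. Here all of this is replaced by the elementary inequality
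\eqref{eq:shannon} and its equality case. Measurability of $f$, derived in
\cite{CI} from the Lusin-Novikov theorem, becomes a by-product of the count. On
the geometric side, the five-case description of geodesics in
\cite[Lemma 4.11]{CI} shrinks to Lemma~\ref{lem:bijection}, a weak form of its
last case. We need no $\Sigma$-midpoints, angles or convexity of distance
functions to prove Theorems~\ref{thm:broken} and~\ref{thm:main}.

Maximizing entropy by spreading mass evenly over admissible words is a classical
idea of Shannon and Parry \cite{Par}. Relative versions appear in
\cite{PQS} and, for random subshifts of finite type, in \cite{BG}. Our coding of
the fibers is such a random subshift, and the splitting of entropy into a base
term and a fiber term is an instance of the Abramov-Rokhlin formula \cite{AR}.
In the present situation everything can be checked by hand, so none of these
results is invoked.

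\subsection{Structure of the paper}

Section~\ref{sec:prelim} lists the background that we use.
Theorem~\ref{thm:broken} is proved in Section~\ref{sec:broken} and
Theorem~\ref{thm:main} in Section~\ref{sec:entropy}.
Section~\ref{sec:asymptotic} contains the application to large degrees and the
two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy}

Let $T$ be a homeomorphism of a compact metrizable space $W$, and let $\cM(W)$
be the set of $T$-invariant Borel probability measures. For a finite Borel
partition $\cP$ put $\cP^n=\bigvee_{i=0}^{n-1}T^{-i}\cP$ and
$h_\nu(\cP)=\lim_n\frac1nH_\nu(\cP^n)$, where $H_\nu$ is the Shannon entropy.
Then $h_\nu=\sup_\cP h_\nu(\cP)\in[0,\infty]$. With the convention
$\sup\emptyset=0$, we use three standard facts.
\begin{itemize}
\item[(E1)] The variational principle: $\htop(W,T)=\sup_{\nu\in\cM(W)}h_\nu$
\cite[Theorem 8.6]{Wal}.
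\item[(E2)] A countable family of Borel sets that separates the points of $W$
generates the Borel $\sigma$-algebra \cite[\S3]{Mac}.
\item[(E3)] If $\cP_1,\cP_2,\dots$ are successively finer finite Borel
partitions and the partitions $T^i\cP_j$, $i\in\Z$, $j\ge1$, together separate
points, then $h_\nu=\lim_jh_\nu(\cP_j)$. In view of (E2), this is the
Kolmogorov-Sinai theorem for increasing sequences of partitions
\cite[\S4.6]{Wal}.
\end{itemize}

\subsection{The metric of a branched covering}\label{sec:metric}

The pulled-back length metric is
\begin{equation}\label{eq:metric}
\sfd(x,x')=\min\Big\{\delta(\pi(x),\pi(x')),\ \inf_c\ell(\pi\circ c)\Big\},
\end{equation}
where $c$ ranges over the curves from $x$ to $x'$ in $\X\setminus\Sigma$ and
$\ell$ denotes length. (If $\Sigma=\emptyset$, then $\delta=\infty$ and we take
$\X$ connected.) On $\X\setminus\Sigma$ this metric induces the given topology
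and makes $\pi$ a local isometry. By definition,
\begin{equation}\label{eq:sandwich}
\sfd_\Y(\pi(x),\pi(x'))\le\sfd(x,x')\le\delta(\pi(x),\pi(x')),
\end{equation}
and the three terms are equal when $x$ or $x'$ lies in $\Sigma$.

The space $(\X,\sfd)$ is compact. Indeed, suppose that $\pi(x_i)\to y$. If
$y\in\Sigma$ then $x_i\to y$. Otherwise a subsequence stays in a single sheet
over a neighborhood of $y$, and converges there.

Allcock proved that a branched cover of a $\CAT(\kappa)$ space along a complete
convex subset is $\CAT(\kappa)$ \cite[Theorem 2.1]{All}. Applied to small closed
balls centered on $\Sigma$, this shows that $\X$ is locally $\CAT(\kappa)$; the
local statement is \cite[Theorem 3.6]{All99}. By the Lebesgue number lemma and
\cite[Proposition II.1.4]{BH}, we can therefore fix $\rho>0$ with the following
properties.
\begin{itemize}
\item[(G1)] In $\X$ and in $\Y$, points at distance at most $\rho$ are joined by
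a unique geodesic, and local geodesics of length at most $\rho$ are geodesics.
\item[(G2)] A geodesic of $\Y$ of length at most $\rho$ with endpoints in
$\Sigma$ lies in $\Sigma$.
\end{itemize}
Curvature plays no further role until Section~\ref{sec:asymptotic}. By (G1) and
the Arzel\`a-Ascoli theorem, $\LocGeod(\X)$ is compact and metrizable.

\section{Branched coverings and broken geodesics}\label{sec:broken}

From now on we abbreviate $G=\LocGeod(\X)$ and $B=\Br$. We use freely that a
$1$-Lipschitz curve on $[a,b]$ is a geodesic if and only if its endpoints are at
distance $b-a$.

\begin{lemma}\label{lem:bijection}
Suppose that $\sfd_\Y(y,y')<\delta(y,y')\le\rho$. Then the pairs
$(x,x')\in\pi^{-1}(y)\times\pi^{-1}(y')$ with $\sfd(x,x')<\delta(y,y')$ form the
graph of a bijection $\pi^{-1}(y)\to\pi^{-1}(y')$.
\end{lemma}

\begin{proof}
The geodesic $[y,y']$ is too short to meet $\Sigma$. Lifting it gives a
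bijection between the two fibers, and corresponding points are at distance at
most $\sfd_\Y(y,y')$. Conversely, if $\sfd(x,x')<\delta(y,y')$, then the
geodesic $[x,x']$ is too short to meet $\Sigma$. It thus projects to a local
geodesic of length less than $\rho$, which is $[y,y']$ by (G1).
\end{proof}

The \emph{excursions} of $\eta\in B$ are the components of the open set
$\eta^{-1}(\Y\setminus\Sigma)$. A \emph{sheet} over an excursion $e$ is a
continuous lift $e\to\X\setminus\Sigma$ of $\eta|_e$. Evaluation at any
$t\in e$ identifies the sheets over $e$ with the points of $\pi^{-1}(\eta(t))$.

\begin{lemma}\label{lem:excursions}
Every corner of $\eta\in B$ is the common endpoint of two excursions. The curve
$\eta$ is a local geodesic on the closure of each excursion, and each excursion
is longer than $\rho$.
\end{lemma}

\begin{proof}
At a corner $t$, condition \eqref{eq:broken} forces $\eta(t)\in\Sigma$ and
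\begin{equation}\label{eq:corner}
\sfd_\Y(\eta(t-s),\eta(t+s))<2s=\delta(\eta(t-s),\eta(t+s))
\end{equation}
for all small $s>0$. Since $\sfd_\Y$ and $\delta$ agree when one argument is in
$\Sigma$, neither of the points $\eta(t\pm s)$ is in $\Sigma$. This proves the
first claim. In particular an excursion $e$ contains no corner. By (G1) and
continuity, $\eta$ is a geodesic on each subinterval of $\overline e$ of length
at most $\rho$. By (G2), $\overline e$ itself is not such an interval.
\end{proof}

\begin{proposition}\label{prop:fiber}
Let $\eta\in B$. Each corner determines a bijection between the sheets over its
two adjacent excursions, with the following property. The elements of
$\Pi^{-1}(\eta)$ correspond exactly to the choices of one sheet over each
excursion such that, at every corner, the two chosen sheets are not matched by
the bijection.
\end{proposition}

\begin{proof}
Any choice of sheets, completed by $\gamma=\eta$ on $\eta^{-1}(\Sigma)$, defines
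a lift $\gamma$ of $\eta$, and every continuous lift arises in this way. The
lift is $1$-Lipschitz: to bound $\sfd(\gamma(a),\gamma(b))$, use the first term
of \eqref{eq:metric} if $\eta([a,b])$ meets $\Sigma$, and the second term
otherwise. By the first inequality in \eqref{eq:sandwich}, $\gamma$ is a
geodesic near every time that is not a corner.

Now let $t$ be a corner between the excursions $e$ and $e'$. For small $s>0$,
let $M_s$ be the set of pairs $(c,c')$ of sheets over $e$ and $e'$ with
$\sfd(c(t-s),c'(t+s))<2s$. By \eqref{eq:corner} and Lemma~\ref{lem:bijection},
$M_s$ is the graph of a bijection. The triangle inequality gives
$M_s\subseteq M_{s'}$ for $s<s'$, so all these graphs coincide. The lift
$\gamma$ is a geodesic near $t$ exactly when $(\gamma|_e,\gamma|_{e'})$ lies
outside this common graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:broken}]
Let $\gamma\in G$. Then $\eta=\Pi(\gamma)$ is $1$-Lipschitz, and the first line
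of \eqref{eq:broken} holds because $\pi$ is a local isometry off $\Sigma$. If
$\eta(t)\in\Sigma$, then for small $s$
\[
2s=\sfd(\gamma(t-s),\gamma(t+s))\le\delta(\eta(t-s),\eta(t+s))\le2s.
\]
Hence $\eta\in B$.

Conversely, let $\eta\in B$. By Lemma~\ref{lem:excursions} the excursions form a
locally finite family, so $\partial\eta^{-1}(\Sigma)$ is the locally finite set
of their endpoints. Choose sheets one excursion at a time, moving outwards in
both directions from an initial one. By Proposition~\ref{prop:fiber},
\begin{equation}\label{eq:rule}
\text{\emph{one sheet is forbidden if the step crosses a corner, and none
otherwise.}}
\end{equation}
There are always at least two sheets, so the process never gets stuck and
produces an element of $\Pi^{-1}(\eta)$. Rule \eqref{eq:rule} also gives the
formula for $\gcn(\eta,t)$ when an excursion starts at $t$. At any other
$t\in\partial\eta^{-1}(\Sigma)$, the curve stays in $\Sigma$ just after $t$,
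there is no corner, and $\gcn(\eta,t)=k(\eta,t)=1$.
\end{proof}

For $I=[a,b]$ with $a<b$, put
\[
L_I(\eta):=\{\gamma|_I:\gamma\in\Pi^{-1}(\eta)\},\qquad N_I(\eta):=\#L_I(\eta).
\]

\begin{corollary}\label{cor:count}
For $I\subseteq J$, all fibers of the restriction map $L_J(\eta)\to L_I(\eta)$
have the same cardinality. Moreover,
\begin{equation}\label{eq:count}
N_{[a,b]}(\eta)=k(\eta,a)\prod_{a<t<b}\gcn(\eta,t).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:rule}, an admissible choice of sheets over a block of consecutive
excursions extends to the next excursion, on either side, in a positive number
of ways that does not depend on the choice. Thus $L_I(\eta)$ is the set of
admissible choices over the excursions that meet $I$, and the first claim
follows. Counting these choices from left to right gives \eqref{eq:count}.
\end{proof}

\section{Entropy of a branched covering}\label{sec:entropy}

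By Theorem~\ref{thm:broken}, $\Pi\colon G\to B$ is a continuous surjection of
compact spaces that commutes with the flow. Invariance and entropy refer to
$T=\Phi_1$.

\subsection{Coding the fibers}

Cover $\Y\setminus\Sigma$ by evenly covered open sets $U_1,U_2,\dots$, and
number the copies of each $U_j$ in $\X$ from $1$ onwards. The \emph{label} of
$x\in\X\setminus\Sigma$ is the number of the copy containing $x$, over the first
$U_j$ that contains $\pi(x)$. Points of $\Sigma$ have label $0$. Distinct points
of a fiber have distinct labels. Each of the labels $0,\dots,K$ is taken on a
countable union of locally closed sets, hence on an $F_\sigma$ set.

Fix an integer $q>1/\rho$. Let $\cP_I$ be the finite partition of $G$ according
to the labels of $\gamma(t)$ at the times
$t\in\partial I\cup(I\cap\frac1q\Z)$. Every excursion that meets $I$ contains
one of these times, since it is longer than $1/q$. Therefore
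\begin{equation}\label{eq:code}
\text{\emph{$\gamma,\gamma'\in\Pi^{-1}(\eta)$ lie in the same cell of $\cP_I$ if
and only if $\gamma|_I=\gamma'|_I$.}}
\end{equation}
The cells of $\cP_I$ are $F_\sigma$ in a compact space, so they and their images
under $\Pi$ are $\sigma$-compact. It follows that
\begin{equation}\label{eq:N}
N_I=\sum_{C\in\cP_I}\mathbf 1_{\Pi(C)}
\end{equation}
is a Borel function. By \eqref{eq:count}, so is
$f=\lim_{j\to\infty}\log\big(N_{[-2,1/j]}/N_{[-2,-1+1/j]}\big)$. At most $q$
excursions start in $(-1,0]$, so $0\le f\le q\log K$. Again by \eqref{eq:count},
\begin{equation}\label{eq:sum}
\Big|\log N_{[0,n]}-\sum_{i=1}^nf\circ\Phi_i\Big|\le\log K.
\end{equation}

\subsection{The uniform lift of a measure}

Being a local geodesic is a local condition, so $\Pi^{-1}(\eta)$ is the inverse
limit of the finite sets $L_{[-n,n]}(\eta)$. Their uniform distributions are
compatible, by Corollary~\ref{cor:count}. Hence there is a unique Borel
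probability measure $\nu_\eta$ on $\Pi^{-1}(\eta)$ whose image in every
$L_I(\eta)$ is uniform. Uniqueness gives
$(\Phi_1)_\#\nu_\eta=\nu_{\Phi_1\eta}$. By \eqref{eq:code}, for $C\in\cP_I$ and
Borel $E\subseteq B$,
\begin{equation}\label{eq:uniform}
\nu_\eta(C\cap\Pi^{-1}E)=\frac{\mathbf 1_{E\cap\Pi(C)}(\eta)}{N_I(\eta)}.
\end{equation}
As $I$ ranges over the intervals $[-n,n]$, the sets $C\cap\Pi^{-1}E$ are stable
under intersection, and they generate the Borel $\sigma$-algebra by
\eqref{eq:code} and (E2). So $\eta\mapsto\nu_\eta(A)$ is Borel for every Borel
set $A\subseteq G$. For $\mu\in\cM(B)$ we may thus define
\[
\hat\mu:=\int\nu_\eta\dd\mu(\eta)\in\cM(G),
\]
and $\Pi_\#\hat\mu=\mu$.

\begin{proposition}\label{prop:lift}
If $\nu\in\cM(G)$ and $\Pi_\#\nu=\mu$, then $h_\nu\le h_\mu+\int f\dd\mu$.
Equality holds for $\nu=\hat\mu$.
\end{proposition}

\begin{proof}
Put $\cP=\cP_{[0,2]}$, so that $\cP^n=\cP_{[0,n+1]}$. We first observe that a
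non-empty cell $C=\bigcap_{i=0}^{n-1}\Phi_{-i}C_i$ of $\cP^n$, with $C_i\in\cP$,
satisfies
\begin{equation}\label{eq:markov}
\Pi(C)=\bigcap_{i=0}^{n-1}\Phi_{-i}\Pi(C_i).
\end{equation}
For the non-trivial inclusion, suppose that $\eta$ has a lift
$\gamma_i\in\Phi_{-i}C_i$ for each $i$. On $[i+1,i+2]$, both $\gamma_i$ and
$\gamma_{i+1}$ carry the labels prescribed by $C$, so they agree there by
\eqref{eq:code}. Switching from each $\gamma_i$ to the next within this overlap
produces a local geodesic in $C$ that lifts $\eta$.

Let $\cQ$ be any finite Borel partition of $B$ such that $\Pi(C)$ is a union of
cells of $\cQ$ for every $C\in\cP$. By \eqref{eq:markov}, $\Pi(C)$ is then a
union of cells of $\cQ^n$ for every $C\in\cP^n$. Fix a non-empty cell $E$ of
$\cQ^n$. By \eqref{eq:N}, the function $N_{[0,n+1]}$ has a constant value $N_E$
on $E$, and $\cP^n$ cuts $\Pi^{-1}E$ into exactly $N_E$ pieces. By
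\eqref{eq:uniform}, $\hat\mu$ gives each piece the mass $\mu(E)/N_E$. A
distribution on $N_E$ points has entropy at most $\log N_E$, with equality when
it is uniform. Hence
\begin{equation}\label{eq:shannon}
H_\nu(\cP^n\vee\Pi^{-1}\cQ^n)\le H_\mu(\cQ^n)+\int\log N_{[0,n+1]}\dd\mu,
\end{equation}
with equality for $\nu=\hat\mu$. Divide by $n$ and let $n\to\infty$. By
\eqref{eq:sum} and the invariance of $\mu$,
\[
h_\nu(\cP\vee\Pi^{-1}\cQ)\le h_\mu(\cQ)+\int f\dd\mu,
\]
again with equality for $\nu=\hat\mu$. Finally, let $\cQ$ run through
successively finer partitions whose diameters tend to $0$. By \eqref{eq:code},
the translates of the partitions $\cP\vee\Pi^{-1}\cQ$ separate the points of
$G$. Applying (E3) on both sides completes the proof.
\end{proof}

\begin{TMain}
For every compact, locally $\CAT(\kappa)$ branched covering, the function $f$ is
bounded and Borel, and
\[
\htop(\LocGeod(\X),\Phi_1)=\mathscr P(\Br,\Phi_1,f).
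\]
\end{TMain}

\begin{proof}
We have already seen that $f$ is bounded and Borel. By (E1) and
Proposition~\ref{prop:lift},
\[
\htop(G,\Phi_1)=\sup_{\nu\in\cM(G)}h_\nu
=\sup_{\mu\in\cM(B)}\Big(h_\mu+\int f\dd\mu\Big).\qedhere
\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:lift} also shows, for every $\kappa$, that the measures
attaining the pressure are exactly the projections of the measures of maximal
entropy. Compare \cite[Corollary 6.1]{CI}, where $\kappa=-1$.
\end{remark}

\begin{remark}
Labels distinguish two sheets however close they are. This matters when
$\kappa>0$. If $\Y$ is a round sphere and $\Sigma$ is its equator, an entire
excursion can stay arbitrarily close to $\Sigma$, so the uniform separation of
lifts stated in \cite[Corollary 4.12]{CI} is not available.
\end{remark}

\section{Asymptotic behavior of the entropy}\label{sec:asymptotic}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
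Let $f_k$ be the potential in pure degree $k$. Theorem~\ref{thm:broken} gives
\[
\log(k-1)\,\freq\le f_k\le\log(k)\,\freq.
\]
In particular $\freq=\lim_kf_k/\log k$ is Borel, and the two-sided bound follows
from Theorem~\ref{thm:main} and (E1). By Lemma~\ref{lem:excursions}, every
excursion has length at least $\inj$. Hence
$\sum_{i=1}^n\freq\circ\Phi_i\le n/\inj+1$, and integration gives
$\beta\le1/\inj$. From now on let $\kappa\le0$.

\smallskip
\textbf{Step 1: $\beta\ge1/\inj$.} The universal cover $\tilde\Y$ is a proper
$\CAT(0)$ space. The components of the preimage $\tilde\Sigma$ of $\Sigma$ are
open in $\tilde\Sigma$, and they are convex by \cite[Proposition II.4.14]{BH}.
So every element of $\Sigma^\circlearrowleft$ lifts to a geodesic between
distinct components. By cocompactness, there is a shortest geodesic
$\tilde\sigma\colon[0,l]\to\tilde\Y$ between distinct components, and
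$0<l\le\inj$. A point of $\tilde\Sigma$ at distance less than $\min\{s,l-s\}$
from $\tilde\sigma(s)$ would be at distance less than $l$ from both endpoints,
and so would lie in both of their components. Thus the projection $\sigma$ of
$\tilde\sigma$ satisfies
\[
\sfd_\Y(\sigma(s),\Sigma)=\min\{s,l-s\}.
\]
It follows that $\sigma\in\Sigma^\circlearrowleft$, so $l=\inj$. Since
$\delta(y,y)=2\sfd_\Y(y,\Sigma)$, it also follows that the curve $\eta$ running
back and forth along $\sigma$ satisfies \eqref{eq:broken}. The normalized
Lebesgue measure $\mu$ on the closed flow orbit of $\eta$ is invariant, and
$\int\freq\dd\mu=1/l$.

\smallskip
\textbf{Step 2: $\htop(B,\Phi_1)<\infty$.} Let $\X$ be the $2$-wedge. Since $B$
is a factor of $G$, it suffices to bound $\htop(G,\Phi_1)$, which we do by a
convexity argument going back to Manning \cite{Man}. Choose $\varepsilon>0$ such
that the balls of radius $3\varepsilon$ in $\X$ are $\CAT(0)$. For each $r>0$
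fix a partition of $\X$ into finitely many, say $m_r$, sets of diameter at most
$r$. If $\gamma,\gamma'\in G$ are $\varepsilon$-close at time $i\varepsilon$,
then $t\mapsto\sfd(\gamma(t),\gamma'(t))$ is convex on
$[(i-1)\varepsilon,(i+1)\varepsilon]$, by \cite[Proposition II.2.2]{BH}. So if
they are $\varepsilon$-close at the times $0,\varepsilon,\dots,n\varepsilon$ and
$r$-close at the times $0$ and $n\varepsilon$, then they are $r$-close
throughout $[0,n\varepsilon]$. Hence $G$ splits into at most
$m_r^2\,m_\varepsilon^{\,n+1}$ classes of curves that are $r$-close on
$[0,n\varepsilon]$. The exponential rate does not depend on $r$, and therefore
$\htop(G,\Phi_1)\le\varepsilon^{-1}\log m_\varepsilon$.
\end{proof}

The next two examples explain the differences between
Theorem~\ref{thm:asymptotic} and \cite[Theorem 1.5]{CI}. In the first one, $\pi$
denotes the number.

\begin{example}\label{ex:lune}
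For $\kappa>0$, the ratio $\htop(\Y,\Sigma,k)/\log k$ need not tend to $1/\inj$.
Take a lune of angle $\pi/4$ in the unit sphere, and let $\Sigma$ be one of its
sides. Form $\Y$ by attaching a circle of length $2\pi$ at a vertex $p$ of the
lune. Then $\Y$ is locally $\CAT(1)$. The set $\Sigma^\circlearrowleft$ consists
of the circle and of the meridians other than $\Sigma$, so $\inj=\pi$.

The $2$-wedge is a lune of angle $\pi/2$ with two circles attached at $p$. A
local geodesic line through a point of this lune other than $p$ would have to
run along a whole great circle inside the lune, which is impossible. By
Theorem~\ref{thm:broken}, every element of $\Br$ thus stays in the attached
circle. The geodesic flow of the $k$-wedge is therefore that of a rose with $k$
petals of length $2\pi$, and
\[
\htop(\Y,\Sigma,k)=\frac{\log(2k-1)}{2\pi}.
\]
In particular $\htop(\Br,\Phi_1)$ is finite, but the limit is $1/(2\pi)$ rather
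than $1/\pi$.
\end{example}

\begin{example}\label{ex:star}
For $\kappa=-1$, the last assertion of \cite[Theorem 1.5]{CI} bounds
$\htop(\Br,\Phi_1)$ by the critical exponent of $\pi_1(\Y)$ plus $\log(2)/\inj$.
Let $\Y$ be a star with four legs of length $1/2$, and let $\Sigma$ be its set
of leaves. The critical exponent is $0$ and $\inj=1$, so the asserted bound is
$\log2$. However, every bi-infinite sequence of leaves with no two consecutive
terms equal defines a curve satisfying \eqref{eq:broken}, and $\Phi_1$ acts on
these curves as the shift. Hence $\htop(\Br,\Phi_1)\ge\log3$.
\end{example}

\end{document}
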